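\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
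\DeclareMathOperator{\im}{im}

\title{Rigid local systems have Levelt normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,\ldots,A_r$ be the monodromy matrices of an irreducible rigid local system on the punctured projective line. We prove that in a suitable basis their entries are universal polynomials, with integer coefficients, in the local eigenvalues. The polynomials depend only on the spectral type, and they are valid over every field. We also determine exactly when the eigenvalues can be replaced by their symmetric functions, as they can in Levelt's theorem on hypergeometric groups. A parity condition is necessary and sufficient, and when it fails the obstruction is a quaternion algebra.
\end{abstract}

\maketitle

\section{Introduction}
An old problem in the theory of linear differential equations, going back to Riemann, is to write down the global monodromy of an equation from its local monodromy. The model solution is Levelt's theorem on hypergeometric groups (\cite{levelt}, \cite[Theorem 3.5]{beukers-heckman}). It says that if $A_0A_1A_\infty=1$, if these matrices generate an irreducible group, and if $A_1-1$ has rank one, then in some basis $A_0$ and $A_\infty^{-1}$ are both companion matrices. The entries of the monodromy are thus integer polynomials in the coefficients of the local characteristic polynomials. No field extension is needed, there are no denominators, and one formula covers all values of the parameters.

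The irreducible local systems on the punctured line that are determined by their local monodromy are the \textit{rigid} ones, and one can ask whether Levelt's theorem extends to all of them. Parts of such an extension are known. Katz (\cite{katz}) constructs every rigid local system from one of rank one by twists and middle convolutions. Dettweiler and Reiter (\cite{dettweiler-reiter}) carry this out with matrices over any field, which gives a model over the field generated by the eigenvalues. When the eigenvalues are roots of unity, the monodromy is integral; this is a special case of a theorem of Esnault and Groechenig (\cite{esnault-groechenig}), and Sabbah (\cite{sabbah}) has obtained cyclotomic integral structures for irregular connections as well. Explicit matrices, with entries rational in the eigenvalues, are known for certain families (for instance \cite{haraoka}). The closest work to ours is that of Radchenko and Rodriguez Villegas (\cite{rrv}) on a rank four family of Goursat. They give an integral description of this family, and they find that, unlike a hypergeometric group, a member of it need not be defined over its field of moduli.

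Here we answer the question for every rigid local system with regular singularities. To state the result we need a way of listing local monodromies that allows eigenvalues to collide.

\begin{defn}\label{basicdefs}
Fix integers $r\geq 2$ and $n\geq 1$.
\begin{itemize}
\item A \textit{tuple} over a ring $B$ is an element $(A_1,\ldots,A_r)\in \GL_n(B)^r$ with $A_1\cdots A_r=1$. A tuple over a field $K$ is \textit{irreducible} if it acts irreducibly on $\ol{K}^n$. It is \textit{rigid} if it is irreducible and the dimensions of the centralizers of the $A_i$ add up to $(r-2)n^2+2$.
\item A \textit{type} $\tau$ is a family of pairs of positive integers $(k_{ij},m_{ij})$, for $1\leq i\leq r$ and $1\leq j\leq s_i$, with $\sum_j k_{ij}m_{ij}=n$ for every $i$. It is \textit{even} if all the products $k_{ij}m_{ij}$ are even, and \textit{odd} otherwise.
\item \textit{Local data} of type $\tau$ over $B$ are monic polynomials $f_{ij}\in B[T]$ of degree $k_{ij}$ satisfying
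\begin{equation}\label{detrelation}
\prod_{i,j}\Nm(f_{ij})^{m_{ij}}=1,\qquad \text{where } \Nm(f)=(-1)^{\deg f}f(0).
\end{equation}
\item A tuple over a field \textit{has local data} $f=(f_{ij})$ if for each $i$ the invariant factors of $A_i$ are the polynomials
\[
g_{i,a}=\prod_{j\,:\,m_{ij}\geq a}f_{ij},\qquad a=1,2,\ldots.
\]
\item A type is \textit{rigid} if some rigid tuple, over some field, has local data of that type.
\end{itemize}
\end{defn}

Over $\CC$ this is the usual notion of rigidity (\cite[Theorem 1.1.2]{katz}). If $\prod_j f_{ij}$ has distinct roots, the condition on $A_i$ says that it is semisimple and that each root of $f_{ij}$ is an eigenvalue of multiplicity $m_{ij}$. Every tuple over a field has \textit{canonical} local data, given by the non-constant quotients $g_{i,m}/g_{i,m+1}$ of its invariant factors, taken with multiplicity $m$. Factoring these polynomials gives local data of finer types. In particular, over a field containing the eigenvalues we obtain \textit{split} local data, for which all $k_{ij}=1$.

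Let $R_\tau$ be the quotient, by the relation (\ref{detrelation}), of the polynomial ring over $\ZZ$ on the non-leading coefficients of the $f_{ij}$. It carries the universal local data of type $\tau$, and local data $f$ over $B$ are the same as a homomorphism $R_\tau\to B$. Our result is the following.

\begin{thm}\label{mainthm}
Let $\tau$ be a rigid type.
\begin{enumerate}
\item Suppose $\tau$ is odd. Then there is a tuple $\mathbf{A}$ over $R_\tau$ such that, for every field $K$, every irreducible tuple over $K$ with local data $f$ of type $\tau$ is $\GL_n(K)$-conjugate to the specialization $\mathbf{A}(f)$. Each $\mathbf{A}_i$ is $\GL_n(R_\tau)$-conjugate to a block triangular matrix whose diagonal consists of $m_{ij}$ copies of the companion matrix of $f_{ij}$, for each $j$.
\item Suppose $\tau$ is even. Then no such tuple exists. More precisely, if $F$ is the fraction field of $R_\tau$, there is an irreducible tuple with the universal local data over $\ol{F}$, but there is none over $F$. Moreover, the $k_{ij}$ for which $m_{ij}$ is odd add up to exactly $6$.
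\end{enumerate}
\end{thm}

A rigid split type is always odd, so in terms of the eigenvalues a universal normal form always exists. For an individual tuple we obtain:

\begin{cor}\label{maincor}
Let $A$ be a rigid tuple over an algebraically closed field $\Omega$.
\begin{enumerate}
\item $A$ is conjugate to a tuple over the subring of $\Omega$ generated by the eigenvalues of the $A_i$.
\item Let $B\subset\Omega$ be the subring generated by the coefficients of the invariant factors of the $A_i$, and let $K$ be its fraction field. If the canonical local data of $A$ have odd type, then $A$ is conjugate to a tuple over $B$. In all cases, the group generated by the $A_i$ has traces in $B$, and it spans a central simple $K$-algebra of index at most $2$.
\end{enumerate}
\end{cor}

\begin{rmk}
Levelt's theorem concerns the type with $r=3$, with the single pair $(n,1)$ at two of the points, and with the pairs $(1,n-1),(1,1)$ at the third. This type is odd. The smallest even rigid type has $n=2$ and the pair $(2,1)$ at each of three points. The standard generators of the quaternion group have local data $T^2+1$ of this type, and they have no real model. Goursat's family, with eigenvalue multiplicities $(2,2),(2,1,1),(1,1,1,1)$, is also even when the eigenvalues of equal multiplicity at each point are grouped together.
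\end{rmk}

\begin{rmk}
Middle convolution shows that a rigid tuple preserves a finitely generated module, of full rank, over the ring generated by its eigenvalues. The point of Corollary \ref{maincor} is that the module can be taken free, although this ring may be non-normal and may have non-trivial Picard group. For example, a complex rigid tuple whose eigenvalues are $N$th roots of unity is conjugate into $\GL_n(\ZZ[\zeta_N])$. It is a classical question whether every complex representation of a finite group of exponent $N$ can be written over $\ZZ[\zeta_N]$; see \cite{crw}, where this is proved for solvable groups. The corollary gives a positive answer whenever the image is generated by a rigid tuple.
\end{rmk}

Our proof establishes that $\mathbf{A}$ exists, but it does not give a closed formula for the entries.

\subsection{Overview of the proof}
We do not construct $\mathbf{A}$ by middle convolution, which singles out eigenvalues and degenerates at special values of the parameters. Instead we use rigidity to show that a suitable moduli space is $\Spec R_\tau$ itself. Irreducible tuples account only for an open subset of $\Spec R_\tau$, so we enlarge the problem to stable filtered tuples. These are the filtered local systems of Simpson (\cite{simpson}), whose moduli over $\CC$ have been studied by Yamakawa (\cite{yamakawa}). Their linear algebra is set out in \S\ref{filteredsection}. In \S\ref{modulisection} we show that they form a $\PGL_n$-torsor over an open subset of $\Spec R_\tau$.

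In \S\ref{integralsection} we prove that for odd $\tau$ this open subset is everything. The arithmetic input is the integrality theorem of \cite{esnault-groechenig}. It applies only at roots of unity, but these are dense in every residue class, and it follows that all traces lie in $R_\tau$. A semistable reduction argument, in the manner of Langton (\cite{langton}), then produces a stable tuple at every point. The universal family descends to a projective $R_\tau$-module, which is free by Swan's extension of the Quillen--Suslin theorem. The outcome is a multiplicative analogue, with parameters, of Crawley-Boevey's theorem that exceptional representations of quivers are defined over $\ZZ$ (\cite{cb-integral}).

Even types are treated in \S\ref{evensection}. We find a root subsystem of type $D_4$ in the Kac--Moody root system attached to $\tau$. It gives a divisor along which the generic tuple breaks into two Galois-conjugate halves. A lattice argument like Ribet's (\cite{ribet}) shows that this is incompatible with a model over $F$.

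\section{Notation}\label{notationsection}
From now on $\tau$ is a fixed rigid type. We write $R=R_\tau$ and $S=\Spec R$. A matrix with invariant factors $g_{i,1},g_{i,2},\ldots$ has centralizer of dimension $\sum_a(2a-1)\deg g_{i,a}=\sum_jk_{ij}m_{ij}^2$. Hence
\begin{equation}\label{index}
\sum_{i,j}k_{ij}m_{ij}^2-(r-2)n^2=2,
\end{equation}
and every irreducible tuple with local data of type $\tau$ is rigid. Put $d=\gcd_{i,j}(k_{ij}m_{ij})$. Since $d$ divides $n$, equation (\ref{index}) shows that $d$ divides $2$. Thus $d=1$ if $\tau$ is odd and $d=2$ if $\tau$ is even. In the same way the square of $\gcd_{i,j}(m_{ij})$ divides $2$, so the $m_{ij}$ are coprime.

The relation (\ref{detrelation}) makes each $\Nm(f_{ij})$ a unit. As the $m_{ij}$ are coprime, these units generate the group ring of a free abelian group. So $R$ is a polynomial ring over a Laurent polynomial ring over $\ZZ$. In particular it is a normal domain, and we write $F$ for its fraction field.

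Let $E_{ij}$ be a set with $k_{ij}$ elements, and put $E_i=\bigsqcup_jE_{ij}$ and $E=\bigsqcup_iE_i$. We identify $E$ with the standard basis of $\ZZ^E$. Define $\alpha\in\ZZ^E$ by $\alpha_e=m_{ij}$ for $e\in E_{ij}$; this is a primitive vector. Let
\[
\wt{R}=\ZZ[\ZZ^E/\ZZ\alpha],
\]
a Laurent polynomial ring with fraction field $\wt{F}$. We write $\xi^\gamma\in\wt{R}$ for the monomial attached to $\gamma\in\ZZ^E$, and $\xi_e$ for the one attached to $e\in E$. Setting $f_{ij}=\prod_{e\in E_{ij}}(T-\xi_e)$ makes $\wt{R}$ a finite free $R$-algebra.

A homomorphism $x$ from $\wt{R}$ to a field is \textit{non-resonant} if
\begin{itemize}
\item for each $i$, the elements $x(\xi_e)$ with $e\in E_i$ are distinct; and
\item $x(\xi^\gamma)\neq1$ whenever $0\leq\gamma_e\leq\alpha_e$ for all $e$ and $\gamma\neq0,\alpha$.
\end{itemize}
These conditions ask that finitely many non-zero elements of $\wt{R}$ have non-zero image. They therefore define a dense open subset of $\Spec\wt{R}$.

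\section{Filtered tuples}\label{filteredsection}
In this section $K$ is an algebraically closed field.

\begin{defn}
A \textit{filtered tuple} is a finite-dimensional $K$-vector space $V$ with automorphisms $A_1,\ldots,A_r$ of product $1$ and, for each $i$, a filtration
\[
V=V_i^1\supset V_i^2\supset\cdots\supset V_i^{s_i+1}=0
\]
by $A_i$-invariant subspaces. A morphism is a linear map that commutes with the $A_i$ and respects the filtrations.
\end{defn}

We regard $\gr_i^jV=V_i^j/V_i^{j+1}$, which may be zero, as a $K[T]$-module with $T$ acting by $A_i$. Given local data $f$ of type $\tau$ over $K$, we say that $V$ is \textit{adapted to $f$} if $\gr_i^jV\cong (K[T]/f_{ij})^{m_{ij}}$ for all $i,j$. A subspace is \textit{invariant} if all the $A_i$ preserve it. Invariant subspaces and their quotients carry the induced filtrations.

The following is a filtered form of Scott's inequality (\cite{scott}).

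\begin{lem}\label{euler}
For filtered tuples $V$ and $V'$ we have
\begin{multline*}
\dim\Hom(V,V')+\dim\Hom(V',V)\\
\geq\sum_{i,j}\dim\Hom_{K[T]}(\gr_i^jV,\gr_i^jV')-(r-2)\dim V\dim V'.
\end{multline*}
\end{lem}
\begin{proof}
Let $H=\Hom_K(V,V')$, and let $\phi_i$ be the automorphism $h\mapsto A_i'hA_i^{-1}$ of $H$. Then $\phi_1\cdots\phi_r=1$. Let $P_i\subset H$ consist of the maps that respect the $i$th filtrations and are $K[T]$-linear on the graded pieces. Let $U_i\subset P_i$ consist of those that vanish on the graded pieces. Then $(\phi_i-1)P_i\subset U_i$, and
\[
P_i/U_i=\bigoplus_j\Hom_{K[T]}(\gr_i^jV,\gr_i^jV').
\]
Put $C_i=(H\oplus U_i)/\{(p,(\phi_i-1)p):p\in P_i\}$, so that $\dim C_i=\dim H-\dim P_i/U_i$. Define
\begin{equation}\label{complex}
H\xrightarrow{\ \partial^0\ }\bigoplus_iC_i\xrightarrow{\ \partial^1\ }H
\end{equation}
by
\[
\partial^0(h)=\big((h,0)\big)_i,\qquad \partial^1\big((h_i,u_i)_i\big)=\sum_i\phi_1\cdots\phi_{i-1}\big((1-\phi_i)h_i+u_i\big).
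\]
The sum $\partial^1\partial^0(h)$ telescopes to $(1-\phi_1\cdots\phi_r)h=0$. So (\ref{complex}) is a complex, and its Euler characteristic is the right side of the asserted inequality.

An element $h$ lies in $\ker\partial^0$ exactly when $h\in P_i$ and $\phi_ih=h$ for all $i$. Thus $\ker\partial^0=\Hom(V,V')$. Next, every linear form on $H$ is $h\mapsto\tr(\psi h)$ for a unique $\psi\in\Hom_K(V',V)$. The form kills $(1-\phi_i)H$ exactly when $\psi A_i'=A_i\psi$, and it kills $U_i$ exactly when $\psi$ respects the $i$th filtrations. Applying this for $i=1,2,\ldots,r$ in turn, we find that the form kills the image of $\partial^1$ exactly when $\psi$ is a morphism. Hence the cokernel of $\partial^1$ is dual to $\Hom(V',V)$, and the lemma follows.
\end{proof}

Taking $V_i^2=0$ and ${V'}_i^2=0$ for all $i$ gives the inequality for tuples without filtrations.

Now choose real numbers $\theta_{ij}$ with $\theta_{i1}<\cdots<\theta_{is_i}$ for each $i$, such that
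\[
\sum_{i,j}k_{ij}m_{ij}\theta_{ij}=0
\]
and such that, up to scaling, this is their only linear relation over $\QQ$. The inequalities cut out a non-empty open subset of this hyperplane, and a very general point of that subset will do. The \textit{degree} of a filtered tuple is
\begin{equation}\label{degree}
\deg V=\sum_{i,j}\theta_{ij}\dim\gr_i^jV=\sum_i\Big(\theta_{i1}\dim V+\sum_{j\geq2}(\theta_{ij}-\theta_{i,j-1})\dim V_i^j\Big).
\end{equation}
For an invariant subspace $W$ we have $\deg V=\deg W+\deg V/W$. A non-zero filtered tuple of degree $0$ is \textit{stable} if $\deg W<0$ for every invariant subspace $W\neq0,V$. It is \textit{semistable} if $\deg W\leq0$ for all such $W$.

\begin{lem}\label{schur}
A non-zero morphism $\psi\colon V\to V'$ of stable filtered tuples is an isomorphism. In particular $\End(V)=K$.
\end{lem}
\begin{proof}
By the second expression in (\ref{degree}), a bijective morphism cannot lower the degree, and it preserves the degree only if it is an isomorphism. Therefore
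\[
0\leq\deg(V/\ker\psi)\leq\deg(\im\psi)\leq0.
\]
Equality holds throughout. Stability gives $\ker\psi=0$ and $\im\psi=V'$, and then $\psi$ is an isomorphism.
\end{proof}

\begin{prop}\label{stableprop}
Let $f$ be local data of type $\tau$ over $K$. Let $V$ be a filtered tuple such that each $\gr_i^jV$ has dimension $k_{ij}m_{ij}$ and is killed by $f_{ij}$.
\begin{enumerate}
\item If $\tau$ is odd and $V$ is semistable, then $V$ is stable.
\item If $V$ is stable, then $V$ is adapted to $f$.
\item Any two stable filtered tuples adapted to $f$ are isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
(1): If $W$ is an invariant subspace of degree $0$, then by the choice of the $\theta_{ij}$ there is a rational number $c$ with $\dim\gr_i^jW=c\,k_{ij}m_{ij}$ for all $i,j$. Since $d=1$, the number $c$ is an integer. So $W=0$ or $W=V$.

(2): Let $N$ be a module of dimension $km$ over $K[T]/g$, where $g$ has degree $k$. For each root $\lambda$ of $g$, and each $a$ from $1$ up to the multiplicity of $\lambda$ in $g$, let $c_{\lambda,a}$ be the number of Jordan blocks of $N$ with eigenvalue $\lambda$ and size at least $a$. There are $k$ such numbers. Their sum is $km$, and the sum of their squares is $\dim\End_{K[T]}(N)$. By the Cauchy--Schwarz inequality, $\dim\End_{K[T]}(N)\geq km^2$. Equality holds only if every $c_{\lambda,a}$ equals $m$, that is, only if $N$ is free.

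On the other hand, Lemmas \ref{euler} and \ref{schur} give
\[
2\geq\sum_{i,j}\dim\End_{K[T]}(\gr_i^jV)-(r-2)n^2.
\]
Comparing with (\ref{index}), we see that equality holds for every $\gr_i^jV$.

(3): For two such tuples, the right side of Lemma \ref{euler} equals $2$ by (\ref{index}). So there is a non-zero morphism in one direction, and Lemma \ref{schur} applies.
\end{proof}

\section{Moduli of stable tuples}\label{modulisection}
For an $R$-algebra $B$, let $Z_i(B)$ be the set of pairs $(A_i,V_i^\bullet)$, where $A_i\in\GL_n(B)$ and $V_i^\bullet$ is an $A_i$-invariant filtration of $B^n$ whose $j$th graded piece is a locally free $B[T]/f_{ij}$-module of rank $m_{ij}$, for $1\leq j\leq s_i$.

\begin{lem}\label{localsmooth}
The functor $Z_i$ is represented by a smooth $S$-scheme of relative dimension $n^2-\sum_jk_{ij}m_{ij}^2$. On it we have $\det A_i=\prod_j\Nm(f_{ij})^{m_{ij}}$.
\end{lem}
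\begin{proof}
Fix $j$, and write $f,k,m$ for $f_{ij},k_{ij},m_{ij}$. Let $O_j$ be the functor of $km\times km$ matrices $A$ that satisfy $f(A)=0$ and make $B^{km}$ locally free of rank $m$ over $B[T]/f$. If the freeness condition holds at a point of $\Spec B$, we can lift a basis from the residue field. The resulting map $(B[T]/f)^m\to B^{km}$, defined near that point, is an isomorphism in a neighbourhood of it. So $O_j$ is open in the scheme $f(A)=0$. Its points are the matrices that are Zariski-locally conjugate to the direct sum of $m$ companion matrices of $f$. This gives the formula for the determinant.

Conjugating matrices can be lifted along surjections of local Artin rings, so $O_j$ is smooth over $S$. Its relative tangent space at $A$ is the image of $X\mapsto[X,A]$, which has dimension $(km)^2-km^2$.

Finally, $Z_i$ maps to a partial flag scheme over $S$ of relative dimension $\delta=\frac12\big(n^2-\sum_j(k_{ij}m_{ij})^2\big)$. Locally on the flag scheme, $Z_i$ is its product over $S$ with the $O_j$ and with an affine space of dimension $\delta$, which records the off-diagonal blocks. Adding up dimensions completes the proof.
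\end{proof}

Let $Z=Z_1\times_S\cdots\times_SZ_r$. By (\ref{index}), it is smooth over $S$ of relative dimension $2n^2-2$. By (\ref{detrelation}), the product $A_1\cdots A_r$ defines an $S$-morphism
\[
\mu\colon Z\to\SL_{n,S}.
\]
The geometric points of $\mu^{-1}(1)$ are the adapted filtered tuples on $K^n$. Stability is an open condition on $\mu^{-1}(1)$. Indeed, by (\ref{degree}) the degree of a subspace is upper semicontinuous. So the invariant subspaces of a given dimension and of degree $\geq0$ form a closed subset of a relative Grassmannian, and the image of this subset is closed. Let $Y\subset\mu^{-1}(1)$ be the stable locus. The group $\PGL_n$ acts on $Y$ over $S$.

\begin{lem}\label{irreduciblepoints}
\leavevmode
\begin{enumerate}
\item An irreducible tuple over a field $K$, with local data $f$ of type $\tau$, underlies a point of $Y(K)$ above $f\in S(K)$.
\item A geometric point of $Y$ whose local data come from a non-resonant point $x$ of $\Spec\wt{R}$ is a rigid tuple with those local data. Each $A_i$ is diagonalizable, with eigenvalue $x(\xi_e)$ of multiplicity $\alpha_e$ for $e\in E_i$.
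\end{enumerate}
\end{lem}
\begin{proof}
(1): The module $K[T]/g_{i,a}$ has a filtration whose $j$th graded piece is $K[T]/f_{ij}$ if $m_{ij}\geq a$, and zero otherwise. Summing over $a$ gives a point of $Z_i(K)$. The resulting filtered tuple is stable, since over $\ol{K}$ it has no invariant subspaces other than $0$ and the whole space.

(2): The matrix $A_i$ is killed by $\prod_jf_{ij}$, which has distinct roots, and its characteristic polynomial is $\prod_jf_{ij}^{m_{ij}}$. This gives the second assertion. Let $W$ be an invariant subspace, and for $e\in E_i$ let $\gamma_e$ be the multiplicity of $x(\xi_e)$ in $A_i|_W$. Taking determinants on $W$ gives $x(\xi^\gamma)=1$. So $\gamma$ is $0$ or $\alpha$, and the tuple is irreducible.
\end{proof}

\begin{prop}\label{torsor}
The morphism $Y\to S$ is smooth. Its image $S^0$ is a dense open subset of $S$, and $Y\to S^0$ is a $\PGL_n$-torsor.
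\end{prop}
\begin{proof}
Let $V$ be a point of $Y$ over an algebraically closed field $K$. We use the notation of the proof of Lemma \ref{euler}, with $V'=V$. Given $h_i\in H$ and $u_i\in U_i$, conjugate $(A_i,V_i^\bullet)$ by $1+\varepsilon h_i$ and then multiply the matrix on the left by $1+\varepsilon u_i$. This produces a relative tangent vector to $Z_i$, with matrix
\[
\big(1+\varepsilon((1-\phi_i)h_i+u_i)\big)A_i.
\]
The product of these matrices over $i$ is $1+\varepsilon\,\partial^1((h_i,u_i)_i)$. So the image of the relative differential of $\mu$ contains the image of $\partial^1$. The cokernel of $\partial^1$ is dual to $\End(V)=K$, so the image of $\partial^1$ has dimension $n^2-1$. Hence the differential is surjective and $\mu$ is smooth along $Y$. It follows that $Y\to S$ is smooth of relative dimension $n^2-1$. Its image is open, and it is non-empty by Lemma \ref{irreduciblepoints}(1), because $\tau$ is rigid.

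Consider the geometric fiber of $Y$ containing $V$. The group $\PGL_n(K)$ acts transitively on its $K$-points, by Proposition \ref{stableprop}(3). The stabilizer of $V$ in $\GL_n$ is, as a group scheme, the group of units of the algebra $\End(V)=K$. So the stabilizer in $\PGL_n$ is the trivial group scheme. As the fiber is reduced, the orbit map is an isomorphism onto it. Thus $\PGL_n\times Y\to Y\times_SY$ is a morphism of smooth $Y$-schemes that is an isomorphism on geometric fibers. It is therefore an isomorphism (\cite[IV, 17.9.5]{ega}).
\end{proof}

\begin{lem}\label{schurindex}
Let $K$ be a field, and let $A$ be an irreducible tuple over an algebraically closed extension of $K$ whose local data have type $\tau$ and are defined over $K$. Then the $K$-algebra generated by the $A_i$ is central simple, of index dividing $d$.
\end{lem}
\begin{proof}
The local data give a point of $S^0(K)$. Twisting the matrix algebra by the fiber of $Y$ at this point gives a central simple $K$-algebra $D$ of degree $n$. The tautological matrices descend to elements of $D$, and these become conjugate to the $A_i$ after extension of scalars. By Burnside's theorem they generate $D$. The tautological subspace $V_i^j$ defines a right ideal, consisting of the endomorphisms with image in $V_i^j$. It descends to a right ideal of $D$ of dimension $n\dim V_i^j$. So the index of $D$ divides every $\dim V_i^j$, and hence divides $d$.
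\end{proof}

\section{Integral models}\label{integralsection}
\subsection{Integrality of the traces}
We use the theorem of Esnault and Groechenig in the following form.

\begin{thm}[{\cite[Theorem 1.1]{esnault-groechenig}}]\label{eg}
Let $A$ be a rigid tuple over $\CC$ whose eigenvalues are all roots of unity. Then the trace of every element of the group generated by the $A_i$ is an algebraic integer.
\end{thm}

The cited theorem concerns irreducible, cohomologically rigid local systems with finite determinant and quasi-unipotent local monodromy. If $\mathbb{V}$ is the local system defined by $A$, and $\jmath$ is the inclusion of the punctured line in $\mathbb{P}^1$, then $\jmath_*\mathcal{E}nd(\mathbb{V})$ has Euler characteristic $2$ and has $h^0=h^2=1$. So $h^1=0$, which gives cohomological rigidity. The other hypotheses are clear. In this setting the theorem can also be extracted from \cite{katz}.

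For a word in the $A_i^{\pm1}$, the trace of that word is a $\PGL_n$-invariant function on $Y$. By Proposition \ref{torsor} it is a function on $S^0$, and so an element of $F$.

\begin{prop}\label{traces}
The trace $t\in F$ of any word lies in $R$.
\end{prop}
\begin{proof}
Since $R$ is normal and $\wt{R}$ is finite over $R$, it is enough to show that $t\in\wt{R}$. Suppose not. As $\wt{R}$ is factorial, we can write $t=u/v$ in such a way that some prime element divides $v$ but not $u$. The ring $\wt{R}$ is Jacobson, so it has a maximal ideal containing $v$ but not $u$. The residue field is finite, say of characteristic $\ell$. We obtain $\bar{x}\colon\wt{R}\to\ol{\mathbb{F}}_\ell$ with $\bar{x}(v)=0$ and $\bar{x}(u)\neq0$.

Consider the homomorphisms $x\colon\wt{R}\to\ol{\ZZ}_\ell$ that lift $\bar{x}$ and send every $\xi_e$ to a root of unity. They include the Teichm\"uller lift and all its translates by points of $\ell$-power order. Hence they are Zariski dense in the torus $\Spec(\wt{R}\otimes\ol{\QQ}_\ell)$. Choose such an $x$ that is non-resonant, lies over $S^0$, and has $x(v)\neq0$.

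The values of $x$ lie in $\ol{\QQ}$, so there is a point of $Y(\ol{\QQ})$ with the corresponding local data. By Lemma \ref{irreduciblepoints}(2), it is a rigid tuple whose eigenvalues are roots of unity. By Theorem \ref{eg}, its trace $x(u)/x(v)$ is an algebraic integer. But $x(u)$ is a unit of $\ol{\ZZ}_\ell$ and $x(v)$ is not, a contradiction.
\end{proof}

\subsection{Semistable reduction}
We first recall a standard fact.

\begin{lem}\label{lattices}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $L$. Let $A$ be an irreducible tuple over $L$ that generates a group with traces in $\cO$. Then there is an invariant lattice $M_0\subset L^n$. Moreover, there is an integer $c$ such that every invariant lattice is homothetic to one between $\pi^cM_0$ and $M_0$.
\end{lem}
\begin{proof}
Let $\mathcal{D}$ be the $\cO$-span of the group. By Burnside's theorem the group contains a basis of $\End(L^n)$. The module $\mathcal{D}$ lies in the $\cO$-span of the dual basis for the trace form. So $\mathcal{D}$ is a lattice in $\End(L^n)$, and $M_0=\mathcal{D}\cdot\cO^n$ is an invariant lattice. Choose $c$ with $\pi^c\End(M_0)\subset\mathcal{D}$. An invariant lattice that lies in $M_0$ but not in $\pi M_0$ then contains $\pi^cM_0$.
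\end{proof}

\begin{prop}\label{surjective}
If $\tau$ is odd, then $S^0=S$.
\end{prop}
\begin{proof}
Let $s$ be a non-generic point of $S$. The generic fiber of $Y$ has a point over a finite extension of $F$. By \cite[II, 7.1.7 and $0_{\mathrm{III}}$, 10.3.1]{ega}, we can therefore find a discrete valuation ring $\cO\supset R$ that dominates the local ring at $s$, has algebraically closed residue field $K$, and has fraction field $L$ with $Y(L)\neq\emptyset$. Let $V\in Y(L)$. It lies over the generic point of $S$, so it is irreducible by Lemma \ref{irreduciblepoints}(2). Its traces lie in $\cO$ by Proposition \ref{traces}. Let $\pi$ and $M_0$ be as in Lemma \ref{lattices}.

We filter an invariant lattice $M$ by the direct summands $M\cap V_i^j$. Then $\gr_i^jM$ is a lattice in $\gr_i^jV$. So $M/\pi M$ is a filtered tuple over $K$ whose graded pieces have dimension $k_{ij}m_{ij}$ and are killed by the reductions of the $f_{ij}$. We will choose $M$ so that $M/\pi M$ is semistable.

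For lattices $N,N'$ in the same vector space, put
\[
[N:N']=\operatorname{length}(N/N\cap N')-\operatorname{length}(N'/N\cap N').
\]
Define
\[
h(M)=\sum_{i,j}\theta_{ij}\,[\gr_i^jM_0:\gr_i^jM].
\]
Since $\sum k_{ij}m_{ij}\theta_{ij}=0$, we have $h(\pi M)=h(M)$. By Lemma \ref{lattices}, the function $h$ takes only finitely many values on invariant lattices. Choose $M$ for which $h(M)$ is minimal.

Let $W\subset M/\pi M$ be an invariant subspace, and let $M'\subset M$ be its preimage. The quotient of $M\cap V_i^j$ by $M'\cap V_i^j$ has length $\dim V_i^j-\dim W_i^j$. Taking differences in $j$, we get
\[
[\gr_i^jM:\gr_i^jM']=k_{ij}m_{ij}-\dim\gr_i^jW.
\]
Hence $h(M')=h(M)-\deg W$, and minimality gives $\deg W\leq0$. So $M/\pi M$ is semistable. By Proposition \ref{stableprop}(1) and (2), it is stable and adapted. It therefore defines a point of $Y$ above $s$.
\end{proof}

\section{The quaternionic obstruction}\label{evensection}
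\subsection{Application of a result of Crawley-Boevey}
Let $Q\subset\ZZ^E$ consist of the vectors $\gamma$ for which $\sum_{e\in E_i}\gamma_e$ is independent of $i$, and call this common value $\rk\gamma$. Then $Q$ is a saturated subgroup of $\ZZ^E$. We give it the form
\[
(\gamma,\gamma')=\sum_{e\in E}\gamma_e\gamma'_e-(r-2)\rk\gamma\,\rk\gamma'.
\]
By (\ref{index}) we have $(\alpha,\alpha)=2$. Enumerate each $E_i$ as $e_{i1},e_{i2},\ldots$. The vector $\sum_ie_{i1}$ and the differences $e_{i,a+1}-e_{ia}$ form a basis of $Q$. Their Gram matrix is the Cartan matrix of a star-shaped graph. In this way $Q$ becomes the root lattice of a Kac--Moody root system. The difference of two distinct elements of $E_i$ is a real root.

Suppose we are given non-zero scalars $\lambda_e$, for $e\in E$, that are distinct within each $E_i$. We say that a tuple (of any size) \textit{has multiplicities} $\gamma\in Q$ if each $A_i$ is diagonalizable, with eigenvalue $\lambda_e$ of multiplicity $\gamma_e$ for $e\in E_i$ and no other eigenvalues. For two such tuples, with multiplicities $\gamma$ and $\gamma'$, the right side of the unfiltered Lemma \ref{euler} is $(\gamma,\gamma')$. We need the following special case of a theorem of Crawley-Boevey.

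\begin{thm}[{\cite[Theorem 1.3]{cb-parabolic}}]\label{cb}
Let the $\lambda_e$ be complex numbers as above, and let $\gamma\in Q$ be non-zero with non-negative entries. A complex tuple with multiplicities $\gamma$ exists if and only if $\gamma$ is a sum of positive roots $\gamma'$ each satisfying $\prod_e\lambda_e^{\gamma'_e}=1$.
\end{thm}

Until the end of \S\ref{wallsection} we assume that $\tau$ is even. Then $k_{ij}$ is even whenever $m_{ij}$ is odd. So the elements $e\in E$ with $\alpha_e$ odd can be grouped into pairs $\{e_u,e_u'\}$, for $1\leq u\leq t$, with each pair contained in a single $E_{ij}$. Put
\[
\gamma_u=e_u-e_u',\qquad\beta=\tfrac12(\alpha+\gamma_1+\cdots+\gamma_t),\qquad\beta'=\alpha-\beta.
\]
The vectors $\beta$ and $\beta'$ lie in $Q$, have non-negative entries, and have rank $n/2$.

\begin{prop}\label{dfour}
We have $t=3$, and $\beta$ is a positive root.
\end{prop}
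\begin{proof}
Embed $\wt{F}$ in $\CC$, and take $\lambda_e=\xi_e$. By Proposition \ref{torsor} and Lemma \ref{irreduciblepoints}(2), there is a complex tuple with multiplicities $\alpha$. The only vectors $\gamma$ with $\xi^\gamma=1$ are the multiples of $\alpha$. So Theorem \ref{cb} shows that $\alpha$ is a root, and it is real because $(\alpha,\alpha)=2$.

The real roots $\alpha,\gamma_1,\ldots,\gamma_t$ are pairwise orthogonal, so their reflections generate a finite group. A finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup (\cite[Proposition 2.87]{abramenko-brown}). Hence some element of the Weyl group carries all of our roots into the span of a subdiagram of finite type. In a finite root system, the roots lying in a given subspace have a base that extends to a base of the whole system (\cite[VI, \S1.7, Proposition 24]{bourbaki}). It follows that the lattice
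\[
Q'=Q\cap(\QQ\alpha+\QQ\gamma_1+\cdots+\QQ\gamma_t)
\]
is generated by real roots.

Let $y_0\alpha+\sum_uy_u\gamma_u$ be an element of $Q'$. Pairing with $\alpha$ shows that $2y_0\in\ZZ$. Its coordinate at $e_u$ is $y_0\alpha_{e_u}+y_u$, and $\alpha_{e_u}$ is odd. So $y_u\equiv y_0\pmod{\ZZ}$ for all $u$. The element $\beta\in Q'$ has $y_0=\frac12$, so some real root in $Q'$ has $y_0\notin\ZZ$. For this root, the numbers $2y_0,\ldots,2y_t$ are odd integers whose squares add up to $4$. Hence $t=3$, and the root is $\frac12(\pm\alpha\pm\gamma_1\pm\gamma_2\pm\gamma_3)$. The reflections in $\alpha$ and the $\gamma_u$ change the signs at will, so $\beta$ is a root. It is positive because $\rk\beta>0$.
\end{proof}

\subsection{Reduction along a divisor}\label{wallsection}
By Proposition \ref{dfour},
\[
(\beta,\beta)=(\beta',\beta')=2,\qquad(\beta,\beta')=-1,\qquad(\alpha,\beta)=1.
\]
The lattice $\Lambda=\ZZ\beta+\ZZ\beta'$ has discriminant $3$, which is squarefree. So $\Lambda$ is saturated in $Q$, and hence in $\ZZ^E$. Put $\pi=\xi^\beta-1$. Then $\wt{R}/\pi=\ZZ[\ZZ^E/\Lambda]$ is a domain. Let $\cO$ be the localization of $\wt{R}$ at $(\pi)$. It is a discrete valuation ring with uniformizer $\pi$, and its residue field $\kappa$ is finitely generated over $\QQ$.

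We have $\xi^\gamma=1$ in $\kappa$ exactly when $\gamma\in\Lambda$. The elements of $\Lambda$ of rank zero are the multiples of $\beta-\beta'$, which has six non-zero entries. So for each $i$ the $\xi_e$ with $e\in E_i$ remain distinct in $\kappa$.

\begin{prop}\label{obstruction}
No irreducible tuple over $F$ has the universal local data.
\end{prop}
\begin{proof}
Suppose that $A$ is such a tuple. Let $\sigma$ be the involution of $\wt{R}$ that exchanges $\xi_{e_u}$ and $\xi_{e_u'}$ for $u=1,2,3$, and fixes the other $\xi_e$. It fixes $R$. It sends $\xi^\beta$ to $\xi^{\beta'}=\xi^{-\beta}$, so it preserves $\cO$. Acting on coordinates, $\sigma$ gives a semilinear involution of $\wt{F}^n$ that commutes with the $A_i$.

The traces of $A$ lie in $R$, by Lemma \ref{irreduciblepoints}(1) and Proposition \ref{traces}. So Lemma \ref{lattices} gives an invariant $\cO$-lattice $M_0\subset\wt{F}^n$. Then $M=M_0+\sigma M_0$ is an invariant lattice preserved by $\sigma$. Its reduction $\ol{M}=M/\pi M$ is a tuple over $\kappa$ with multiplicities $\alpha$. We claim that $\ol{M}$ is the direct sum of two invariant subspaces, with multiplicities $\beta$ and $\beta'$.

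First, $\ol{M}\otimes\ol{\kappa}$ is reducible. To see this, embed $\ol{\kappa}$ in $\CC$. By Theorem \ref{cb} and Proposition \ref{dfour}, there is a complex tuple $N$ with multiplicities $\beta$. Since $(\alpha,\beta)=1$, Lemma \ref{euler} gives a non-zero morphism between $N$ and $\ol{M}\otimes\CC$ in one direction or the other. As $\dim N=n/2$, this proves reducibility.

Let $W$ be a non-zero proper invariant subspace of $\ol{M}\otimes\ol{\kappa}$, with multiplicities $\gamma$. Taking determinants shows that $\gamma\in\Lambda$, so $\dim W=n/2$. Since this holds for every such subspace, both $W$ and the quotient by $W$ are irreducible. Write $\gamma=a\beta+b\beta'$, where $a+b=1$. Lemma \ref{euler} gives
\[
2\geq(\gamma,\gamma)=2(1-3ab).
\]
So $ab\geq0$, and $\gamma$ is $\beta$ or $\beta'$. In particular, $W$ is not isomorphic to the quotient by $W$. It follows that $W$ is the only invariant subspace with multiplicities $\gamma$, so it is defined over $\kappa$. The subspace $\sigma W$ is invariant and has multiplicities $\alpha-\gamma$. Hence $\ol{M}=W\oplus\sigma W$, which proves the claim.

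Choose a basis of $M$ that lifts a basis adapted to this decomposition, with the summand of multiplicities $\beta$ placed first. The off-diagonal blocks of the $A_i$ are then divisible by $\pi$. On matrices of this shape, taking the upper left block modulo $\pi^2$ is a ring homomorphism. So the upper left blocks $B_i$ of the $A_i$ satisfy
\[
B_1\cdots B_r\equiv1,\qquad\prod_{e\in E_i}(B_i-\xi_e)\equiv0\pmod{\pi^2}.
\]
The differences of the $\xi_e$ with $e\in E_i$ are units. Thus $B_i$ is diagonalizable over $\cO/\pi^2$, with eigenvalues among the $\xi_e$. The multiplicities can be read off modulo $\pi$, and they are the $\beta_e$. Taking determinants gives $\xi^\beta\equiv1\pmod{\pi^2}$. This is absurd, since $\xi^\beta-1=\pi$.
\end{proof}

Together with Lemma \ref{schurindex}, this shows that the generic tuple of an even type spans a central simple $F$-algebra of index exactly $2$.

\subsection{Deduction of the main theorem}
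The last ingredient is Swan's theorem (\cite{swan}): every finitely generated projective module over $\ZZ[x_1^{\pm1},\ldots,x_a^{\pm1},y_1,\ldots,y_b]$ is free.

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1): By Propositions \ref{torsor} and \ref{surjective}, $Y$ is a $\PGL_n$-torsor over all of $S$. Let $\mathcal{V}=\cO_Y^n$, with its tautological tuple and filtrations. This is a $\GL_n$-equivariant bundle on which the scalars act with weight one. Since $d=1$, there are integers $c_{ij}$ with $\sum c_{ij}k_{ij}m_{ij}=1$. The scalars then act with weight one on the line bundle
\[
\mathcal{L}=\bigotimes_{i,j}(\det\gr_i^j\mathcal{V})^{\otimes c_{ij}}.
\]
So $\mathcal{V}\otimes\mathcal{L}^{-1}$ is $\PGL_n$-equivariant. It descends, together with its tuple and filtrations, to a projective $R$-module $P$ of rank $n$. By \S\ref{notationsection} and Swan's theorem, $P$ is free. Let $\mathbf{A}$ be the tuple of matrices obtained by choosing a basis.

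An irreducible tuple $A$ over a field $K$, with local data $f$, underlies a point $y\in Y(K)$ by Lemma \ref{irreduciblepoints}(1). Pulling back along $y$ gives an isomorphism of tuples $P\otimes_{R,f}K\cong K^n\otimes y^*\mathcal{L}^{-1}$. Since $y^*\mathcal{L}$ is a one-dimensional vector space, $\mathbf{A}(f)$ is $\GL_n(K)$-conjugate to $A$.

By descent, $\gr_i^jP$ is projective of rank $m_{ij}$ over $R[T]/f_{ij}$. If $k_{ij}=1$, this ring is $R$. Otherwise it is $R_{\tau'}$, where $\tau'$ is obtained from $\tau$ by replacing $(k_{ij},m_{ij})$ with the two pairs $(1,m_{ij})$ and $(k_{ij}-1,m_{ij})$. In either case it is a polynomial ring over a Laurent polynomial ring over $\ZZ$, so $\gr_i^jP$ is free over it. Hence $\gr_i^jP$ has an $R$-basis in which $\mathbf{A}_i$ is a direct sum of $m_{ij}$ companion matrices. Lifting these bases to $P$ gives the block triangular form.

(2): An irreducible tuple over $\ol{F}$ with the universal local data exists by Proposition \ref{torsor} and Lemma \ref{irreduciblepoints}(2). None exists over $F$, by Proposition \ref{obstruction}. A tuple $\mathbf{A}$ as in (1) would provide one, so there is no such tuple. The last assertion is the equality $t=3$ of Proposition \ref{dfour}.
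\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The split local data of $A$ have odd type, because all $k_{ij}=1$ and the $m_{ij}$ are coprime. They are defined over the ring generated by the eigenvalues. So (1) follows from Theorem \ref{mainthm}(1).

The canonical local data are defined over $B$, since they are quotients of monic polynomials with coefficients in $B$. If their type is odd, Theorem \ref{mainthm}(1) gives a model over $B$. The assertions about traces and about the index are Proposition \ref{traces} and Lemma \ref{schurindex}.
\end{proof}

\end{document}
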